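\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\kiss}{kiss}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\begin{document}
\title{Kissing numbers of graphs beyond the exponent $4/3$}
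\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of shortest cycles in graphs of bounded degree, and we show that it can exceed the order $n^{4/3}$ attained by Lubotzky--Phillips--Sarnak graphs on $n$ vertices. We give two families of examples. The first consists of congruence quotients of the tree of a unitary group. For each odd prime power $q$ it contains $(q^3+1)$-regular graphs with at least $n^{8/5-o(1)}$ shortest cycles. The second is built from polarities of generalized hexagons, and it contains graphs of maximum degree three with at least $c(n/\log n)^{11/6}$ shortest cycles.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The kissing number of a Euclidean lattice counts its shortest nonzero vectors. By analogy, the kissing number of a hyperbolic surface counts its shortest closed geodesics, and the kissing number $\kiss(X)$ of a finite graph $X$ counts its shortest cycles. Schmutz Schaller \cite{Schmutz} used congruence subgroups to construct closed surfaces of arbitrarily large genus $g$ with kissing number at least $g^{4/3-\varepsilon}$, and he conjectured that the exponent $4/3$ is optimal. In this paper we ask whether $4/3$ is the optimal exponent for graphs of bounded degree, and we show that it is not.

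A graph of bounded degree on $n$ vertices has $O(n^2)$ shortest cycles, by work of Teo--Koh \cite{TeoKoh}. Fortier Bourque--Petri \cite{FBP} proved a sharp upper bound in terms of the degree, the girth and $n$. They also showed that a subsequence of the Ramanujan graphs of \cite{LPS} attains the exponent $4/3$, as in the case of surfaces. As far as we know, no larger exponent has been obtained for graphs of bounded degree, regular or not.

The same constant was for a long time the record in the girth problem, where the graphs of \cite{LPS} give girth $(\frac43+o(1))\log_{d-1}n$ in degree $d$. That record has recently been broken \cite{Girth43,Girth85}. In particular, \cite{Girth85} uses division algebras over function fields to reach the constant $8/5$ in degree $q^3+1$. A lower bound on the girth does not say how many cycles attain the girth, however, and the Ramanujan bound does not supply this information. At length $\frac85\log_{d-1}n$ the spectral formula for the number of closed geodesics has a main term of size $n^{8/5}$, while the Ramanujan bound allows an error of size $n^{9/5}$.

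In Section \ref{s:trees} we relate the shortest cycles in a normal cover to the group elements of smallest displacement. In Section \ref{s:unitary} we apply this to congruence subgroups of the unitary group of a division algebra of degree four. We do not claim the girth constant $8/5$ of these graphs as new, in view of \cite{Girth85}, though we include the short proof of the girth bound. Our contribution is the count of the shortest cycles. Finally, in Section \ref{s:subcubic} we drop the requirement of regularity and obtain a larger exponent by an elementary construction.

Together these two families give the following result.

\begin{thm}\label{t:main}
\leavevmode
\begin{enumerate}
\item For every odd prime power $q$ there is a sequence of connected $(q^3+1)$-regular graphs $X_m$, with $n_m\to\infty$ vertices, such that
\[
\kiss(X_m)\geq n_m^{8/5-o(1)}.
\]
\item There is a constant $c>0$ such that for every sufficiently large $n$ there is a connected graph $X$ on $n$ vertices, of maximum degree three, with
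\[
\kiss(X)\geq c\left(\frac{n}{\log n}\right)^{11/6}.
\]
\end{enumerate}
\end{thm}

See Theorems \ref{t:unitary} and \ref{t:subcubic} for the proofs. The argument for part (1) has three steps. We first write down $q^{6m}$ quartic polynomials whose shape forces an element of the unitary group to be congruent to the identity to high order, and to have the smallest displacement compatible with that congruence. We next show that all of these polynomials are realized by integral elements of a single unitary group, independent of $m$. We then show that each polynomial is realized in at least $q^{12m-o(m)}$ essentially different ways, by estimating the class number of an order in a quartic function field. The use of class numbers to count shortest geodesics goes back to Schmutz Schaller. The class groups that occur here are the groups of points of the Prym varieties of spectral curves that appear in \cite{LaumonNgo}.

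We have not determined the optimal exponent, which remains between $8/5$ and $2$ in the setting of part (1), and between $11/6$ and $2$ in the setting of part (2). Can the exponent $2$ be approached in either case? Can the exponent $8/5$ be reached by cubic graphs? We also warn the reader that our results say nothing about Schmutz Schaller's conjecture for surfaces.

\subsection{Notation}
\begin{itemize}
\item[---] a cycle in a graph is a connected $2$-regular subgraph, so that it has no base point or orientation;
\item[---] in Section \ref{s:unitary}, $q$ is a fixed odd prime power, $k=\FF_q$ and $k'=\FF_{q^2}$;
\item[---] $A=k[t]$, $A'=k'[t]$, $F=k(t)$ and $E=k'(t)$, and $z\mapsto\bar z$ is the nontrivial automorphism of $E/F$;
\item[---] if $u$ is a place of $F$, then a subscript $u$ denotes completion at $u$, and $u$ is called \emph{split} or \emph{inert} according to its behaviour in $E$;
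\item[---] the place $\infty$ is inert, and the absolute value on $E_\infty$ is normalized by $\abs t=q$;
\item[---] constants may depend on $q$, and $o(m)$ refers to $m\to\infty$ with $q$ fixed.
\end{itemize}

\section{Quotients of trees}\label{s:trees}
\subsection{Definitions}
\begin{dfn}
The \emph{girth} of a finite graph $X$ is the least length of a cycle in $X$. The \emph{kissing number} $\kiss(X)$ is the number of cycles of that length.
\end{dfn}

\begin{dfn}
Let $\cT$ be a $d$-regular tree with $d\geq3$. An action of a group $\Gamma$ on $\cT$ is \emph{uniform} if it inverts no edge, has finite vertex stabilizers, and has finitely many orbits on the vertices.
\end{dfn}

\subsection{Counting cycles in normal covers}
In a normal cover it is enough to find many cycles through one vertex, since the deck group moves them to a positive proportion of the vertices.

\begin{lem}\label{l:cover}
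Suppose that $\Gamma$ acts uniformly on $\cT$. There is a constant $C$ with the following property. Let $N$ be a normal subgroup of finite index in $\Gamma$, and let $\ell\geq3$ be an integer such that $\dist(v,\gamma v)\geq\ell$ for all vertices $v$ and all $\gamma\in N\setminus\{1\}$. Then $X=N\backslash\cT$ is a connected $d$-regular graph of girth at least $\ell$, with $n\leq C[\Gamma:N]$ vertices. Moreover, for every vertex $v$ of $\cT$, the number of cycles of length $\ell$ in $X$ is at least
\[
\frac{n\,r(v)}{C\ell},\qquad\text{where } r(v)=\#\{\gamma\in N\mid\dist(v,\gamma v)=\ell\}.
\]
\end{lem}
\begin{proof}
The group $N$ acts freely, so $\cT\to X$ is a universal covering. The nonbacktracking walks of length $j$ from the image of $v$ to itself correspond to the elements $\gamma\in N$ with $\dist(v,\gamma v)=j$. Hence the girth is at least $\ell$. Such a walk of length $\ell$ contains a cycle, and so it is a cycle. Thus the image of $v$ lies on exactly $r(v)/2$ cycles of length $\ell$.

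Since $N$ is normal, $r$ is constant on $\Gamma v$. The image of this orbit in $X$ has $[\Gamma:N]/\abs{\Gamma_v}$ vertices, so that $X$ has at least $[\Gamma:N]\,r(v)/(2\ell\abs{\Gamma_v})$ cycles of length $\ell$. The lemma follows, because $\abs{\Gamma_v}$ is bounded and $n$ is at most $[\Gamma:N]$ times the number of $\Gamma$-orbits of vertices.
\end{proof}

\section{A unitary family}\label{s:unitary}
\subsection{The characteristic polynomials}
Fix $\eta\in k'^\times$ with $\bar\eta=-\eta$, and set
\[
\pi=t^2-\eta^2=(t-\eta)(t+\eta).
\]
This is a prime of $A$ that splits in $E$. Let $w$ and $\bar w$ be the places of $E$ defined by $t-\eta$ and $t+\eta$. Since $q+1\geq4$, we may also fix $\zeta\in k'$ with $\zeta\bar\zeta=1$ and $\zeta\neq\pm1$. Set $\lambda=(2-\zeta-\bar\zeta)^{-1}\in k^\times$. Throughout this section $m\geq1$ is an integer and
\[
J=4m+1.
\]

\begin{dfn}
Let $\cP_m\subseteq A'[X]$ be the set of polynomials
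\[
P=(X-1)^4+\pi^{2m+1}b\,X(X-1)^2+\eta\pi^{3m+1}c\,X(X^2-1)+\pi^{4m+1}X^2,
\]
where $b\in A$ has leading term $\lambda t^{4m}$, and $c\in A$ has $\deg c<2m$.
\end{dfn}

The coefficient of $X^3$ determines $b$ and $c$, so that $\abs{\cP_m}=q^{6m}$. Every $P\in\cP_m$ is monic and satisfies
\begin{equation}\label{eq:reciprocal}
X^4\bar P(1/X)=P(X),\qquad P(0)=1,\qquad P(1)=\pi^J.
\end{equation}

\begin{lem}\label{l:roots}
Let $P\in\cP_m$. The following properties hold:
\begin{enumerate}
\item The polynomial $\pi^{-4m}P(1+\pi^mY)$ is monic, lies in $A'[Y]$, and is Eisenstein at $w$ and at $\bar w$.
\item $P$ has four distinct roots in $E_\infty$. Their absolute values are $q^{2J}$, $1$, $1$ and $q^{-2J}$, and the two unit roots reduce to $\zeta$ and $\bar\zeta$.
\item The discriminant of $P$ has degree $12J$ in $t$.
\end{enumerate}
\end{lem}
\begin{proof}
With $X=1+\pi^mY$, the polynomial in (1) equals
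\[
Y^4+\pi\left(bXY^2+\eta cX(X+1)Y+X^2\right).
\]
The expression in parentheses has degree at most three in $Y$ and constant term $1$. This proves (1).

The polynomial $t^{-2J}P$ is integral at $\infty$, and its reduction is
\[
\lambda X(X-1)^2+X^2=\lambda X(X-\zeta)(X-\bar\zeta).
\]
By Hensel's lemma, $P$ has roots in $E_\infty$ that reduce to $0$, $\zeta$ and $\bar\zeta$. The sum of all four roots has absolute value $q^{2J}$, so the fourth root lies in $E_\infty$ and has this absolute value. The product of the roots is $1$, and (2) follows. Three of the six differences of roots have absolute value $q^{2J}$, and the other three are units. This gives (3).
\end{proof}

We attach the following objects to $P\in\cP_m$. Let $L=E[X]/(P)$, which is a separable quartic field extension of $E$, and let $x\in L$ be the class of $X$. The place $\infty$ of $E$ splits completely in $L$, so the constant field of $L$ is $k'$. By \eqref{eq:reciprocal}, the automorphism $z\mapsto\bar z$ extends to an involution of $L$ with $\bar x=x^{-1}$. Its fixed field $L_0$ has constant field $k$, and $L=L_0\otimes_kk'$. In particular $L/L_0$ is everywhere unramified. The map $z\mapsto1/\bar z$ permutes the roots of $P$ in $E_\infty$, and it fixes each unit root because it fixes their distinct reductions. Therefore some place of $L_0$ above $\infty$ is inert in $L$.

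Define the order
\[
R=A'[y],\qquad y=\frac{x-1}{\pi^m}.
\]
It contains $x$ and $x^{-1}$, and it is stable under the involution since $\bar y=-y/x$. Thus $R=R_0\otimes_kk'$, where $R_0=R\cap L_0$. At a finite place $u\neq\pi$ we have $R_u=A'_u[x]$, while $R_\pi$ is the maximal order of $L_\pi$ by Lemma \ref{l:roots}(1). By Lemma \ref{l:roots}(3),
\begin{equation}\label{eq:disc}
\deg\disc(R/A')=12J-12m\deg\pi=24m+12.
\end{equation}

\subsection{Class numbers}
Let $\bA_L^\times$ be the id\`ele group of $L$. Let $W\subseteq\bA_L^\times$ be the product of the groups $R_u^\times$, over the finite places $u$ of $F$, and of the unit groups at the places of $L$ above $\infty$. We use a superscript $1$ for the subgroup of elements with $z\bar z=1$, and we set
\[
h(P)=[\bA_L^1:L^1W^1].
\]

\begin{prop}\label{p:classnumber}
One has $h(P)\geq q^{12m-o(m)}$, uniformly for $P\in\cP_m$.
\end{prop}
\begin{proof}
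Let $W_0=W\cap\bA_{L_0}^\times$. Let $\cC$ and $\cC_0$ be the subgroups of classes of degree zero in $\bA_L^\times/L^\times W$ and $\bA_{L_0}^\times/L_0^\times W_0$. The map $z\mapsto z/\bar z$ induces a homomorphism
\[
\cC\longrightarrow\bA_L^1/L^1W^1.
\]
Hilbert's Theorem 90 holds for Galois extensions of semilocal rings. It shows that $z\mapsto z/\bar z$ maps $L^\times$ onto $L^1$ and $W$ onto $W^1$. Hence every class in the kernel is represented by an id\`ele of $L_0$, necessarily of degree zero. Therefore
\begin{equation}\label{eq:ratio}
h(P)\geq\abs{\cC}/\abs{\cC_0}.
\end{equation}

Let $\cO$ and $\cO_0$ be the integral closures of $A$ in $L$ and $L_0$, so that $\cO=\cO_0\otimes_kk'$. Write $[\cO_0:R_0]=q^\delta$, so that $[\cO:R]=q^{2\delta}$. Let $g$ be the common genus of $L$ and $L_0$. Since $L/E$ is unramified at $\infty$, the Hurwitz formula and \eqref{eq:disc} give $2g-2=-8+(24m+12-2\delta)$. That is,
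\begin{equation}\label{eq:genus}
g+\delta=12m+3.
\end{equation}

Let $f\in A$ be the norm from $E$ to $F$ of the discriminant of $R$. Then $f\cO\subseteq R$ and $f\cO_0\subseteq R_0$. Write $h_L$ and $h_{L_0}$ for the numbers of divisor classes of degree zero. As $R$ and $R_0$ contain the constant fields of $L$ and $L_0$, we have
\[
\abs{\cC}=h_L\frac{\abs{(\cO/f\cO)^\times}}{\abs{(R/f\cO)^\times}},\qquad
\abs{\cC_0}=h_{L_0}\frac{\abs{(\cO_0/f\cO_0)^\times}}{\abs{(R_0/f\cO_0)^\times}}.
\]
The polynomial $f$ has degree $O(m)$, so it has $o(m)$ distinct prime factors. Each of the four finite rings above has at most eight maximal ideals over any one of them. A finite commutative ring $B$ with $j$ maximal ideals satisfies $2^{-j}\abs B\leq\abs{B^\times}\leq\abs B$. It follows that
\begin{equation}\label{eq:orders}
\abs{\cC}/\abs{\cC_0}=(h_L/h_{L_0})\,q^{\delta+o(m)}.
\end{equation}

Finally, let $\alpha_1,\dots,\alpha_{2g}$ be the Frobenius eigenvalues of $L_0$ over $k$, and put $\sigma_j=\sum_i\alpha_i^j$. By the functional equation,
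\[
\frac{h_L}{h_{L_0}}=\prod_i\frac{1-\alpha_i^2}{1-\alpha_i}=q^g\prod_i\left(1+\frac{\alpha_i}q\right)=q^g\exp\Bigl(-\sum_{j\geq1}\frac{(-1)^j\sigma_j}{jq^j}\Bigr).
\]
Weil's theorem gives $\abs{\sigma_j}\leq2gq^{j/2}$. Since $[L_0:F]=4$, the curve of $L_0$ has between $0$ and $4(q^j+1)$ points over $\FF_{q^j}$, so we also have $\abs{\sigma_j}\leq6q^j$. Use the second bound for $j\leq2\log_q(g+2)$ and the first for larger $j$. The sum in the exponential is then $O(\log(g+2))$, which is $o(m)$. Thus $h_L/h_{L_0}=q^{g+o(m)}$, and the proposition follows from \eqref{eq:ratio}, \eqref{eq:genus} and \eqref{eq:orders}.
\end{proof}

\begin{rmk}
We have no control over $g$ and $\delta$ separately. Only their sum enters the estimate, and this is the reason for working with $R$ in place of the maximal order.
\end{rmk}

\subsection{Generalities on the unitary group}
Let $D$ be the central division algebra of degree four over $E$ with invariant $1/4$ at $w$, invariant $-1/4$ at $\bar w$, and no other ramification. By an \emph{involution} of $D$ we mean an anti-automorphism $*$ of order two that induces $z\mapsto\bar z$ on $E$. If $u$ is inert, then $D_u\cong M_4(E_u)$, and $*$ is adjoint to a hermitian form of dimension four that is unique up to a scalar in $F_u^\times$. We call $*$ \emph{even} or \emph{odd} at $u$ according to the parity of the valuation of the determinant of this form. We use the following standard facts.
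\begin{enumerate}
\item[(a)] Since the corestriction of $D$ to $F$ is split, $D$ has an involution \cite[Theorem 3.1]{KMRT}. If $L\supseteq E$ is a subfield of $D$, then every automorphism of order two of $L$ that induces $z\mapsto\bar z$ on $E$ extends to an involution of $D$ \cite[Theorem 4.14]{KMRT}.
\item[(b)] If $*$ is an involution, then the others are the maps $z\mapsto sz^*s^{-1}$ with $s=s^*\in D^\times$ \cite[Proposition 2.18]{KMRT}. Passing to such an involution changes the parity at $u$ by the valuation of the reduced norm $\Nrd(s)\in F^\times$.
\item[(c)] If $s=s^*\in D^\times$ and $\Nrd(s)$ is a norm from $E$ to $F$, then $s=aa^*$ for some $a\in D^\times$. This is a case of Landherr's classification of hermitian forms \cite[Chapter 10, \S6]{Scharlau}.
\item[(d)] The discriminant algebra of $(D,*)$ is a central simple $F$-algebra whose extension to $E$ is Brauer equivalent to $D\otimes_ED$. At an inert place $u$ it is Brauer equivalent to the quaternion algebra defined by $E_u/F_u$ and the determinant of the hermitian form \cite[\S10]{KMRT}.
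\end{enumerate}

\begin{dfn}
An \emph{integral pair} $(*,\Delta)$ consists of an involution $*$ of $D$ and a maximal $A'$-order $\Delta\subseteq D$ with $\Delta^*=\Delta$.
\end{dfn}

\begin{lem}\label{l:embedding}
For each $P\in\cP_m$ there are an integral pair $(*,\Delta)$ and an $E$-embedding $L\subseteq D$ such that $z^*=\bar z$ for $z\in L$, and $\Delta\cap L=R$.
\end{lem}
\begin{proof}
By Lemma \ref{l:roots}(1), the field $L$ has local degree four at $w$ and $\bar w$. It therefore splits $D$, and so it embeds in $D$. By (a), there is an involution $\dagger$ of $D$ that extends the involution of $L$. Choose a maximal order $\Delta^0$ containing $R$.

Let $u$ be a finite inert place, and identify $D_u$ with $\End_{E_u}(L_u)$ compatibly with the action of $L_u$. Then $\dagger$ is adjoint to a form
\[
(z_1,z_2)\longmapsto\Tr_{L/E}(a_uz_1\bar z_2),\qquad a_u\in L_{0,u}^\times.
\]
Set $\theta=\eta P'(x)/x$. Differentiating \eqref{eq:reciprocal} gives $P'(x)=-x^2\overline{P'(x)}$, so that $\theta\in L_0^\times$. The dual of $R_u=A'_u[x]$ under the trace is $\theta^{-1}R_u$. Hence for $z\in L_u^\times$ the dual of the lattice $zR_u$ under the form above is $(a_u\theta\bar z)^{-1}R_u$. In particular, if $a_u\theta$ is a norm from $L_u$ to $L_{0,u}$, then some lattice $zR_u$ is self-dual.

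For almost all $u$, the order $R_u$ is maximal and $\Delta^0_u$ is stable under $\dagger$. Then $\Delta^0_u=\End(zR_u)$ for some $z$, and $zR_u$ is homothetic to its dual. After multiplying $a_u$ by an element of $F_u^\times$, this lattice is self-dual, so that $a_u\theta z\bar z$ is a unit. As $L/L_0$ is unramified, we may thus assume that $a_u\theta$ is a norm for almost all $u$.

By class field theory, the sequence
\[
L_0^\times\longrightarrow\bigoplus_{u'}L_{0,u'}^\times/\mathrm{Norm}(L_{u'}^\times)\longrightarrow\ZZ/2\ZZ
\]
is exact, where $u'$ runs over the places of $L_0$ and the second map is the sum. Some place of $L_0$ above $\infty$ is inert in $L$, and we can use it to adjust this sum. We obtain $e\in L_0^\times$ such that $ea_u\theta$ is a norm for every finite inert $u$. Define $z^*=e^{-1}z^\dagger e$. This involution agrees with $\dagger$ on $L$, and passing to it replaces $a_u$ by $ea_u$.

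It remains to find, at each finite place $u$, a $*$-stable maximal order $\Delta_u$ with $\Delta_u\cap L_u=R_u$. For almost all $u$ we take $\Delta^0_u$. At a remaining inert place we take $\End(zR_u)$, where $zR_u$ is self-dual. At a remaining split place $u\neq\pi$, the involution exchanges the two factors of $D_u\cong M_4(F_u)\times M_4(F_u)$. In the first factor we take the endomorphism ring of the corresponding factor of $R_u$, and in the second we take its image under $*$. At $\pi$ we take the unique maximal order, which meets $L_\pi$ in its maximal order $R_\pi$. These local orders are the completions of a global order $\Delta$ with the required properties.
\end{proof}

In particular, integral pairs exist. For the rest of this section we fix one such pair $(*,\Delta)$, independently of $m$. Let $G$ be its unitary group, the reductive group over $F$ with
\[
G(F)=\{\gamma\in D\mid\gamma\gamma^*=1\}.
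\]

\begin{lem}\label{l:genus}
Let $(\dagger,\Delta')$ be any integral pair. The following properties hold:
\begin{enumerate}
\item The involution $\dagger$ is even at every finite inert place, and it is odd at $\infty$.
\item Some inner automorphism of $D$ carries $\dagger$ to $*$, and carries $\Delta'$ to an order that is conjugate to $\Delta$ under $G(F_u)$ at every finite place $u$.
\end{enumerate}
\end{lem}
\begin{proof}
At a finite inert place $u$, defined by a prime $p_u\in A$, write $\Delta'_u=\End(\Lambda)$. Stability under $\dagger$ means that the dual lattice satisfies $\Lambda^\vee=p_u^i\Lambda$ for some $i$. The determinant of the form on $\Lambda$ then has valuation $-4i$, so $\dagger$ is even at $u$. By (d), the discriminant algebra has invariant $1/2$ at $\pi$ and invariant $0$ at all other finite places. Its invariants sum to zero, so it is ramified at $\infty$. This proves (1).

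Write $z^\dagger=sz^*s^{-1}$ as in (b). By (1), applied to both pairs, $\Nrd(s)$ has even valuation at every inert place. It is thus a local norm everywhere, and so a norm from $E$ by Hasse's theorem. By (c) we have $s=aa^*$, and $z\mapsto a^{-1}za$ carries $\dagger$ to $*$. We may therefore assume that $\dagger=*$.

At $\pi$ the maximal order is unique. At the other split places, $G(F_u)\cong\GL_4(F_u)$ is transitive on the $*$-stable maximal orders. At a finite inert place, fix a hermitian form defining $*$. The parity of the integer $i$ above is then an invariant of a $*$-stable maximal order. Two such orders with the same parity are conjugate under $G(F_u)$, because unimodular hermitian lattices of equal rank over an unramified quadratic extension are isometric.

Let $\mu\in A$ be the product of the finitely many $p_u$ at which the parities of $\Delta$ and $\Delta'$ differ. Since $\Nrd(\mu)=\mu^4$ is a norm, (c) gives $\mu=a_1a_1^*$ for some $a_1\in D^\times$. Conjugation by $a_1$ commutes with $*$, and it changes the parity exactly at the primes dividing $\mu$. This proves (2).
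\end{proof}

\subsection{The tower of congruence graphs}
By Lemma \ref{l:genus}(1), the hermitian space $V$ that defines $G(F_\infty)$ is the orthogonal sum of a hyperbolic plane and an anisotropic plane. The Bruhat--Tits building $\cT$ of $G(F_\infty)$ is therefore a tree, with the following description \cite{BruhatTits}. Its vertices are the lattices $\Lambda\subseteq V$ such that $\Lambda\subseteq\Lambda^\vee\subseteq t\Lambda$, and adjacency is given by inclusion. One of the hermitian $k'$-spaces $\Lambda^\vee/\Lambda$ and $t\Lambda/\Lambda^\vee$ has dimension three, and the other has dimension one. The neighbours of $\Lambda$ correspond to the $q^3+1$ isotropic lines in the space of dimension three. Thus $\cT$ is $(q^3+1)$-regular. The group $G(F_\infty)$ has compact open vertex stabilizers, and it inverts no edge because it preserves $\dim\Lambda^\vee/\Lambda$.

\begin{lem}\label{l:translation}
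The eigenvalues on $V$ of an element $\gamma\in G(F_\infty)$ have absolute values $q^\kappa,1,1,q^{-\kappa}$ for some integer $\kappa\geq0$, and $\min_v\dist(v,\gamma v)=2\kappa$.
\end{lem}
\begin{proof}
If $\gamma$ fixes a vertex then its eigenvalues are units. Otherwise $\gamma$ translates along an axis. The two ends of this axis correspond to isotropic lines, spanned by vectors $e_1$ and $e_2$ with pairing $1$. We have $\gamma e_1=\xi e_1$ and $\gamma e_2=\bar\xi^{-1}e_2$, where we may assume that $\abs\xi=q^\kappa\geq1$. The orthogonal complement of $e_1$ and $e_2$ is anisotropic. Its vectors of integral norm form a lattice $\Lambda_0$ that is preserved by $\gamma$, so the other two eigenvalues are units. The vertices of the axis are the lattices spanned by $t^ie_1$, $t^je_2$ and $\Lambda_0$ with $i+j\in\{0,-1\}$. The element $\gamma$ sends $(i,j)$ to $(i+\kappa,j-\kappa)$, which is a translation by $2\kappa$ edges.
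\end{proof}

Let $\bA=F_\infty\times\bA_f$ be the ad\`ele ring of $F$, and set
\[
K=\prod_{u\neq\infty}\left(G(F_u)\cap\Delta_u^\times\right),\qquad\Omega=G(\bA_f)/K.
\]
The group $G(F)$ is discrete in $G(\bA)$. Since $D$ is a division algebra, $G$ is anisotropic, and so $G(F)\backslash G(\bA)$ is compact \cite{Harder}. Hence $G(F)$ acts with finite stabilizers and finitely many orbits on the pairs $(v,\omega)$, where $v$ is a vertex of $\cT$ and $\omega\in\Omega$. Fix a finite set $\Sigma$ of representatives for these orbits. It does not depend on $m$.

For $\omega\in\Omega$, let $\Gamma_\omega$ be the stabilizer of $\omega$ in $G(F)$. It acts uniformly on $\cT$. Its elements are integral over $A'$, and so their reduced norms lie in $A'^\times=k'^\times$. Let $\Delta_w$ be the valuation ring of the division algebra $D_w$, and let $\fP$ be its maximal ideal. Recall that $\abs{\Delta_w/\fP}=q^8$, that $\fP^4=(t-\eta)\Delta_w$, and that $z\in\fP^j$ if and only if $\Nrd(z)$ has valuation at least $j$ at $w$.

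\begin{dfn}
The \emph{principal congruence subgroup} of level $J$ in $\Gamma_\omega$ is the normal subgroup
\[
\Gamma_\omega(J)=\{\gamma\in\Gamma_\omega\mid\gamma\equiv1\pmod{\fP^J}\}.
\]
\end{dfn}

The next lemma gives the girth constant $8/5$; compare \cite{Girth85}.

\begin{lem}\label{l:girth}
For every $\omega\in\Omega$ the following properties hold:
\begin{enumerate}
\item $[\Gamma_\omega:\Gamma_\omega(J)]\leq q^{30m+10}$.
\item If $\gamma\in\Gamma_\omega(J)$ and $\gamma\neq1$, then $\dist(v,\gamma v)\geq4J$ for every vertex $v$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $(\Delta_w/\fP^J)^\times$ has order at most $q^{8J}$. Since $J\geq4m$, the reduced norm maps it onto $(A'/(t-\eta)^m)^\times$. The image of $\Gamma_\omega$ lies in the inverse image of $k'^\times$, which has index $q^{2m-2}$. This proves (1).

For (2), let $f=\Nrd(1-\gamma)\in A'$. It is nonzero because $D$ is a division algebra, and it is divisible by $(t-\eta)^J$. We have
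\[
\bar f=\Nrd(1-\gamma^{-1})=f/\Nrd(\gamma),
\]
so $f$ is also divisible by $(t+\eta)^J$. Thus $\abs f\geq q^{2J}$. On the other hand $\abs f\leq q^\kappa$, with $\kappa$ as in Lemma \ref{l:translation}. Hence $2\kappa\geq4J$.
\end{proof}

\subsection{The shortest cycles}
For $(v,\omega)\in\Sigma$ set
\[
r(v,\omega)=\#\{\gamma\in\Gamma_\omega(J)\mid\dist(v,\gamma v)=4J\}.
\]

\begin{prop}\label{p:count}
One has
\[
\sum_{(v,\omega)\in\Sigma}r(v,\omega)\geq\sum_{P\in\cP_m}h(P).
\]
\end{prop}
\begin{proof}
The left side counts triples $(v,\omega,\gamma)$. Fix $P\in\cP_m$. It suffices to find $h(P)$ such triples in which $\gamma$ has reduced characteristic polynomial $P$.

By Lemmas \ref{l:embedding} and \ref{l:genus}(2), there are an embedding $L\subseteq D$ with $z^*=\bar z$ on $L$, and an element $(g_u)\in G(\bA_f)$, such that
\[
g_u\Delta_ug_u^{-1}\cap L_u=R_u\qquad\text{for all finite }u.
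\]
Then $x\in G(F)$, and $\bA_L^1$ is a subgroup of $G(\bA)$ that commutes with $x$. The stabilizer of $\omega_0=(g_u)K$ in the finite part of $\bA_L^1$ is $\prod_uR_u^1$. In particular $x$ fixes $\omega_0$. By Lemmas \ref{l:roots}(2) and \ref{l:translation}, there is a vertex $v_0$ with $\dist(v_0,xv_0)=4J$.

Let $Z$ be the orbit of $(v_0,\omega_0)$ under $\bA_L^1$. Every $(v',\omega')\in Z$ satisfies $x\omega'=\omega'$ and $\dist(v',xv')=4J$. Since vertex stabilizers are compact, the stabilizer of $(v_0,\omega_0)$ in $\bA_L^1$ is contained in $W^1$. Hence $L^1$ has at least $h(P)$ orbits on $Z$.

Choose a point in each of these orbits, and choose $a\in G(F)$ that moves it to a pair $(v,\omega)\in\Sigma$. Put $\gamma=axa^{-1}$. Then $\gamma\in\Gamma_\omega$ and $\dist(v,\gamma v)=4J$. Moreover $\Nrd(1-\gamma)=P(1)=\pi^J$, so that $\gamma\in\Gamma_\omega(J)$.

Suppose that two of the chosen points, with corresponding elements $a_1$ and $a_2$, give the same triple $(v,\omega,\gamma)$. Then $a_2^{-1}a_1$ moves the first point to the second, and it commutes with $x$. Since $L$ is a maximal subfield of $D$, this element lies in $L\cap G(F)=L^1$. The two points are thus in the same $L^1$-orbit, and so they are equal.
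\end{proof}

We can now prove part (1) of Theorem \ref{t:main}.

\begin{thm}\label{t:unitary}
For each $m\geq1$ there is an $\omega\in\Omega$ such that $X_m=\Gamma_\omega(4m+1)\backslash\cT$ is a connected $(q^3+1)$-regular graph of girth exactly $16m+4$, with $n_m=O(q^{30m})$ vertices, and
\[
\kiss(X_m)\geq n_m\,q^{18m-o(m)}.
\]
In particular, $n_m\to\infty$ and $\kiss(X_m)\geq n_m^{8/5-o(1)}$.
\end{thm}
\begin{proof}
Recall that $\abs{\cP_m}=q^{6m}$ and that $\Sigma$ is a fixed finite set. By Propositions \ref{p:classnumber} and \ref{p:count}, some $(v,\omega)\in\Sigma$ has $r(v,\omega)\geq q^{18m-o(m)}$ and $r(v,\omega)>0$. By Lemma \ref{l:girth}, we may apply Lemma \ref{l:cover} to $\Gamma_\omega(J)\subseteq\Gamma_\omega$ with $\ell=4J=16m+4$. Only finitely many $\omega$ occur, so the constant in that lemma is independent of $m$. We find that $n_m=O(q^{30m})$, that $X_m$ has no cycle shorter than $\ell$, and that it has at least $n_mq^{18m-o(m)}$ cycles of length $\ell$.

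The bound on $n_m$ gives $n_m^{3/5}=O(q^{18m})$. The bound on the girth gives $n_m\geq q^{24m}$, since a ball of radius $8m$ in $\cT$ maps injectively to $X_m$. Thus $q^{o(m)}=n_m^{o(1)}$, and the last claim follows.
\end{proof}

\section{Some subcubic families}\label{s:subcubic}
Graphs of unbounded degree can have very many shortest cycles, and a vertex of large degree can be replaced by a binary tree. In general this destroys the equality of the lengths, since different pairs of leaves lie at different distances. We avoid the problem by starting from a directed graph in which every shortest cycle is directed. The method of this section is independent of Section \ref{s:unitary}.

\subsection{Polarity graphs of generalized hexagons}
Let $s$ be an odd power of $3$. The split Cayley hexagon of order $s$ has $\nu=(s^6-1)/(s-1)$ points, and it admits a polarity \cite{VanMaldeghem}. Its incidence graph is connected and $(s+1)$-regular, has girth $12$, and has eigenvalues $\pm(s+1)$, $\pm\sqrt{3s}$, $\pm\sqrt s$ and $0$ \cite[\S6.5]{BCN}.

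Following \cite{LUW}, let $H$ be the \emph{polarity graph}. Its vertices are the points, and two points are adjacent when one lies on the polar line of the other. We allow loops. Let $M$ be the adjacency matrix of $H$, so that the incidence graph has adjacency matrix $\left(\begin{smallmatrix}0&M\\M&0\end{smallmatrix}\right)$. It follows that $H$ has no cycle of length $4$, $6$, $8$ or $10$. It also follows that $s+1$ is a simple eigenvalue of $M$, and that all other eigenvalues have absolute value at most $\sqrt{3s}$. Hence for $1\leq j\leq11$,
\begin{equation}\label{eq:trace}
\Tr M^j=(s+1)^j+O(s^{5+j/2}).
\end{equation}

\begin{lem}\label{l:eleven}
The number of closed walks of length $11$ in $H$ with eleven distinct vertices is $s^{11}+O(s^{21/2})$.
\end{lem}
\begin{proof}
By \eqref{eq:trace}, the total number of closed walks of length $11$ is $s^{11}+O(s^{21/2})$. After a cyclic shift, a closed walk with a repeated vertex is the concatenation of two closed walks at one vertex, of lengths $2j$ and $11-2j$ for some $1\leq j\leq5$. A closed walk of length $2j$ lifts to a closed walk in the incidence graph. As $2j<12$, this lift traces out a tree, and so there are $O(s^j)$ such walks at a given vertex. The number of closed walks with a repeated vertex is therefore
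\[
O\Bigl(\sum_{j=1}^5s^j\Tr M^{11-2j}\Bigr)=O\Bigl(\sum_{j=1}^5\bigl(s^{11-j}+s^{21/2}\bigr)\Bigr)=O(s^{21/2}).\qedhere
\]
\end{proof}

The next step is the random colouring method of \cite{AYZ}.

\begin{lem}\label{l:directed}
There is a constant $c_0>0$ such that for all large $s$ the graph $H$ has a spanning subgraph $H'$ without loops, and $H'$ has an orientation, with the following properties:
\begin{enumerate}
\item Every cycle of length at most $11$ in $H'$ is a directed cycle of length $11$.
\item $H'$ has at least $c_0s^{11}$ directed cycles of length $11$.
\end{enumerate}
\end{lem}
\begin{proof}
Colour the vertices of $H$ independently and uniformly by $\ZZ/11\ZZ$. Keep the edges that join a vertex of some colour $i$ to a vertex of colour $i+1$, and orient them in this direction. A walk counted by Lemma \ref{l:eleven} receives the colours $0,1,\dots,10$ in order with probability $11^{-11}$, and distinct walks coloured in this way give distinct directed cycles. Hence some colouring satisfies (2).

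Along any cycle of $H'$, the numbers of forward and backward edges are congruent modulo $11$. If the length is at most $11$, then either these numbers are equal, or the cycle is directed and has length $11$. The first case would give an even cycle of length at most $10$ in $H$. This proves (1).
\end{proof}

\subsection{Reducing the degree}
We conclude with the proof of part (2) of Theorem \ref{t:main}.

\begin{thm}\label{t:subcubic}
There is a constant $c>0$ such that for every sufficiently large $n$ there is a connected graph on $n$ vertices, of maximum degree three, with at least $c(n/\log n)^{11/6}$ shortest cycles.
\end{thm}
\begin{proof}
Let $H'$ be as in Lemma \ref{l:directed}, and put
\[
h=\lceil\log_2(s+1)\rceil,\qquad\ell=11(2h+1)+1.
\]
Replace each vertex $v$ of $H'$ by a tree $B_v$ consisting of two complete binary trees of depth $h$ whose roots are joined by an edge. Call the leaves of the first binary tree \emph{entrances}, and those of the second \emph{exits}. Every entrance is at distance $2h+1$ from every exit. Replace each directed edge $v\to v'$ by a new path of length $\ell$ from an exit of $B_v$ to an entrance of $B_{v'}$, using each leaf at most once. The resulting graph $X$ has maximum degree three, and it has at most $C_0s^6\log s$ vertices for an absolute constant $C_0$.

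Each directed cycle of length $11$ in $H'$ gives exactly one cycle in $X$, of length
\[
11(\ell+2h+1)<12\ell.
\]
Conversely, consider a cycle of length less than $12\ell$ in $X$. It uses at least one and at most eleven of the new paths, and it traverses each of these completely and once. Contracting the trees $B_v$ turns it into a closed trail of length at most $11$ in $H'$. This trail contains a cycle, so by Lemma \ref{l:directed}(1) it is itself a directed cycle of length $11$. The shortest cycles of $X$ thus correspond bijectively to the directed cycles of length $11$ in $H'$, and $\kiss(X)\geq c_0s^{11}$.

Given a large $n$, take for $s$ the largest odd power of $3$ with $C_0s^6\log s\leq n$. Consecutive odd powers of $3$ have ratio $9$, so $s^6$ is at least a constant multiple of $n/\log n$. Every component of $X$ has at least two vertices of degree at most two. We may therefore join the components in a chain by single edges, and then attach a pendant path to bring the number of vertices to $n$. This keeps the maximum degree equal to three and creates no new cycle.
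\end{proof}

\end{document}
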